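\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\def\E{\mathbf{E}}
\def\Pr{\mathbf{P}}
\def\ne{\overline{e}}

\begin{document}

\title{Covering forces transversal factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{critical density} of a graph $F$ on $n$ vertices is the threshold above which every $n$-partite graph, with that edge density between each pair of parts, contains a copy of $F$ meeting every part. Bondy, Shen, Thomass\'e and Thomassen showed that the critical density of a triangle is $(\sqrt5-1)/2$.

We prove the analogue of the Hajnal--Szemer\'edi theorem in this setting. For every $t\geq 3$ and all sufficiently large $m$, the critical density of $m$ disjoint copies of $K_t$ is exactly $(\sqrt{t^2-4}-t+2)/2$. This is strictly smaller than the minimum degree threshold $1-1/t$.

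We also determine the limiting critical density of $H$-factors for every graph $H$, as the solution of an optimization problem over weighted graphs. If $\chi(H)=t$ then it is at most $\frac12\bigl(3-\sqrt{(t+3)/(t-1)}\bigr)$, and this is sharp for every $t\geq2$.
\end{abstract}

\section{Introduction}

An \emph{$n$-partite graph} $G$ is a finite graph with a partition of its vertex set into $n$ non-empty independent sets, called \emph{parts}. The \emph{density} between two parts is
\[
d(V_i,V_j)=\frac{e(V_i,V_j)}{|V_i||V_j|},
\]
and $d(G)$ denotes the least of these densities. A subgraph of $G$ is \emph{transversal} if it has at most one vertex in each part. For a graph $F$ on $n$ vertices, the \emph{critical density} of $F$ is
\[
\rho(F)=\sup\{d(G): G\text{ is $n$-partite and has no transversal copy of }F\}.
\]
We do not prescribe which vertex of $F$ lies in which part. We write $mH$ for the union of $m$ disjoint copies of $H$.

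Bondy, Shen, Thomass\'e and Thomassen \cite{BSTT} proved that $\rho(K_3)=(\sqrt5-1)/2$. Larger cliques were studied by Nagy \cite{N} and by Csikv\'ari and Nagy \cite{CN}, but to our knowledge $\rho(K_t)$ has not been determined for any $t\geq4$. For a fixed graph in a host with many parts the situation is much better understood, through the work of Pfender \cite{P} and of Narins and Tran \cite{NT}. Badakhshian, Falgas-Ravry and Sharifzadeh \cite{BFS} took up the case in which $F$ is large and must meet every part, considering spanning trees and Hamilton cycles.

The other classical spanning structure is the clique factor. By the Hajnal--Szemer\'edi theorem \cite{HS}, the minimum degree threshold for a $K_t$-factor is $1-1/t$. We determine the corresponding critical density exactly. Let
\[
c_t=\frac{\sqrt{t^2-4}-t+2}{2}
\]
be the positive root of $c^2=(t-2)(1-c)$.

\begin{theorem}\label{main:thm}
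For every $t\geq3$ there exists $m_0$ such that $\rho(mK_t)=c_t$ for all $m\geq m_0$.
\end{theorem}

We have $1-1/(t-1)<c_t<1-1/t$. For example, $c_4=\sqrt3-1=0.732\ldots$ and $c_5=0.791\ldots$. The upper bound for $t=3$ follows from \cite{BSTT} on splitting the parts into triples, so the new cases are $t\geq4$. Splitting does not suffice for these, since a construction in \cite{N} gives $\rho(K_4)>0.77$.

The lower bound comes from a construction of the same kind as those in \cite{N} and \cite{CN}. Fix a rational $x\in(0,1)$ and let one part be a single vertex $u$. In each other part, give each of the colours $1,\ldots,t-2$ to a proportion $x/(t-2)$ of the vertices, and leave the rest uncoloured. Join $u$ to all coloured vertices. Join two other vertices in different parts unless they have the same colour. No $K_t$ contains $u$, and every density is either $x$ or $1-x^2/(t-2)$. Letting $x\to c_t$ shows that $\rho(mK_t)\geq c_t$ for all $m$.

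In this example there is a part that no $K_t$ meets. Our main lemma finds the exact threshold for this obstruction.

\begin{lemma}\label{main:lem}
For every $t\geq3$ there exists $L$ with the following property. If $G$ has parts $V_0,V_1,\ldots,V_L$ and $d(G)\geq c_t$, then some copy of $K_t$ in $G$ meets $V_0$.
\end{lemma}

The next lemma shows that there is no other obstruction. It is a simple absorption argument, in the spirit of Burr, Erd\H os and Spencer \cite{BES}.

\begin{lemma}\label{match:lem}
For all $h\geq2$ and $L\geq1$ there exists $n_0$ such that the following holds. Let $\mathcal H$ be an $h$-uniform hypergraph on $n\geq n_0$ vertices, where $h$ divides $n$. Suppose that for every vertex $i$ and every set $X$ of $L$ other vertices, some edge $e$ satisfies $i\in e\subseteq X\cup\{i\}$. Then $\mathcal H$ has a perfect matching.
\end{lemma}
\begin{proof}
Every $L+1$ vertices contain an edge. So, by Ramsey's theorem, there is a set $A$ of $hL$ vertices all of whose $h$-subsets are edges. A maximal matching in $\mathcal H-A$ leaves at most $L$ vertices outside $A$ uncovered. Cover these one at a time, each with $h-1$ unused vertices of $A$. This is possible because at least $L$ vertices of $A$ are unused before each step. The number of vertices then left in $A$ is divisible by $h$, and we partition them into edges.
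\end{proof}

To deduce Theorem \ref{main:thm}, let $G$ have $mt$ parts and $d(G)\geq c_t$. Form the $t$-uniform hypergraph whose vertices are the parts of $G$ and whose edges are the sets of $t$ parts that span a $K_t$. By Lemmas \ref{main:lem} and \ref{match:lem} it has a perfect matching when $m$ is large, and this gives a transversal copy of $mK_t$.

We prove Lemma \ref{main:lem} in the next section. The proof uses the following result.

\begin{theorem}[Pfender \cite{P}]\label{P:thm}
For every $s\geq1$ there exists $\ell\geq2$ such that every $\ell$-partite graph $G$ with $d(G)>1-1/s$ contains $K_{s+1}$.
\end{theorem}

The case $s=1$ is trivial. Factors of general graphs are treated in Section \ref{other:sec}.

\section{Covering a part via sums of squares}

\subsection{The basic inequality}

Let $N$ be a graph with positive vertex weights $w$, and write $w(X)$ for the total weight of a set $X$. For a vertex $x$, let $f(x)$ be the total weight of the vertices not adjacent to $x$, including $x$ itself. Then
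\[
M(N)=\sum_{x\in N}w(x)f(x)
\]
is the weight of the ordered non-adjacent pairs.

We need the weighted form of the Caro--Wei inequality \cite{C}, \cite{W}: if $N$ is $K_{s+1}$-free then
\begin{equation}\label{cw:eq}
\sum_{x\in N}\frac{w(x)}{f(x)}\leq s.
\end{equation}
To see this, give each vertex $x$ an independent exponential random variable of rate $w(x)$, and select $x$ if its variable is smaller than those of all its other non-neighbours. This happens with probability $w(x)/f(x)$, and the selected vertices form a clique.

By Cauchy--Schwarz, (\ref{cw:eq}) implies the Motzkin--Straus inequality \cite{MS}
\begin{equation}\label{ms:eq}
M(N)\geq w(N)^2/s.
\end{equation}
Writing the slack as a sum of squares gives more information when (\ref{ms:eq}) is nearly tight.

\begin{lemma}\label{sos:lem}
Let $s\geq1$ and $\epsilon>0$. Let $N$ be $K_{s+1}$-free, with $w(N)\geq1-\epsilon$ and $M(N)\leq1/s+\epsilon$. Then every $K_s$-free set $S\subseteq N$ satisfies
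\[
w(S)\leq1-1/s+\sqrt{3s\epsilon}.
\]
\end{lemma}
\begin{proof}
By (\ref{cw:eq}),
\[
\sum_{x\in N}w(x)\frac{(1-sf(x))^2}{f(x)}
=\sum_{x\in N}\frac{w(x)}{f(x)}-2s\,w(N)+s^2M(N)\leq3s^2\epsilon .
\]
Cauchy--Schwarz and (\ref{cw:eq}) now give
\[
\sum_{x\in N}w(x)\left|s-\frac1{f(x)}\right|\leq\sqrt{3s^3\epsilon}.
\]
Restricting to $S$ can only decrease $f$, so (\ref{cw:eq}) applied to $S$ gives $\sum_{x\in S}w(x)/f(x)\leq s-1$. Hence $s\,w(S)\leq s-1+\sqrt{3s^3\epsilon}$.
\end{proof}

\subsection{An approximate bound}\label{approx:sec}

We first fix notation and prove an approximate version of Lemma \ref{main:lem}. Put $s=t-2$. Let $G$ have parts $V_0,\ldots,V_L$, and suppose that no $K_t$ meets $V_0$. Give each vertex of $V_j$ weight $1/|V_j|$. For $X\subseteq V_j$ and $Y\subseteq V_k$ with $j\neq k$, let $\ne(X,Y)$ be the sum of $w(x)w(y)$ over the non-adjacent pairs $(x,y)\in X\times Y$. From now on the indices $j,k$ range over $\{1,\ldots,L\}$.

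Choose $u\in V_0$ uniformly at random, and put
\[
N_j(u)=N(u)\cap V_j,\qquad a_j(u)=w(N_j(u)).
\]
Then $\E a_j=d(V_0,V_j)$, and $N(u)$ is $K_{s+1}$-free. The ordered pairs lying within a single part contribute at most $L$ to $M(N(u))$. So (\ref{ms:eq}) and convexity give
\begin{equation}\label{avg:eq}
\sum_{j\neq k}\E\,\ne(N_j(u),N_k(u))\geq\frac{d(G)^2L^2}{s}-L.
\end{equation}
The left side is at most $(1-d(G))L^2$. Therefore
\[
d(G)^2/s\leq1-d(G)+1/L,
\]
and so $d(G)\leq c_t+O(1/L)$.

To remove the error term we would like to apply Theorem \ref{P:thm} inside a single neighbourhood $N(u)$. However, different vertices of $V_0$ may have large degree to different parts. We shall instead apply it to the set of vertices adjacent to most of $V_0$. This set may be too small, but we show that any shortfall forces enough missing edges elsewhere to compensate.

\subsection{Proof of Lemma \ref{main:lem}}

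Keep the notation of Section \ref{approx:sec}, write $c=c_t$, and suppose that $d(G)\geq c$. We derive a contradiction when $L$ is large. Since $c$ is irrational and $1-c=c^2/s$, we have
\begin{equation}\label{hyp:eq}
\E a_j>c\qquad\text{and}\qquad\ne(V_j,V_k)<c^2/s\quad(j\neq k).
\end{equation}

Take $\ell$ from Theorem \ref{P:thm}. For a $K_{s+1}$-free set $Z$, write $Z_j=Z\cap V_j$. The theorem says that
\begin{equation}\label{pf:eq}
\text{no $\ell$ indices satisfy }\ne(Z_j,Z_k)<w(Z_j)w(Z_k)/s\text{ for all pairs }j\neq k.
\end{equation}
In particular, by (\ref{hyp:eq}), fewer than $\ell$ indices have $w(Z_j)\geq c$.

We now choose constants, all depending only on $t$. First choose $\kappa\in(0,c/s)$ so small that $\beta=(1-\kappa)(c/s-\kappa)$ satisfies
\begin{equation}\label{kappa:eq}
(\beta-\kappa)(1-\kappa)\left(1+\frac1s\right)\geq\frac cs\left(1+\frac1{2s}\right).
\end{equation}
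Next choose $\gamma\in(0,\kappa/2)$ and a positive integer $C$ so that $\epsilon=\max\{\gamma/c,\,1/(c^2C)\}$ satisfies $\sqrt{3s\epsilon}<\kappa/2$. Put $q=\lceil\ell(2C/\kappa+1)\rceil$. Finally choose $\theta>0$ with
\begin{equation}\label{theta:eq}
\theta\leq\beta\kappa\qquad\text{and}\qquad q\theta(1+2s/\gamma)\leq\kappa.
\end{equation}

Call $u\in V_0$ \emph{thick at $k$} if $a_k(u)\geq c-\gamma$, and \emph{thin at $k$} otherwise.

\begin{claim}\label{miss:cl}
Let $u\in V_0$ and $v\in N_j(u)$. There are fewer than $C$ indices $k\neq j$ such that $u$ is thick at $k$ and $w(V_k\setminus N(v))<c/s-\kappa$.
\end{claim}
\begin{proof}
Suppose that there are $C$ such indices. Let $N$ be the union of the corresponding sets $N_k(u)$, and divide all weights by $cC$. Then $w(N)\geq1-\gamma/c$, and by (\ref{hyp:eq})
\[
M(N)\leq\frac{C(C-1)c^2/s+C}{c^2C^2}\leq\frac1s+\frac1{c^2C}.
\]
The set $S=N\cap N(v)$ is $K_s$-free, since a $K_s$ in it would form a $K_t$ with $u$ and $v$. Its weight is at least
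\[
\frac{c-\gamma-c/s+\kappa}{c}\geq1-\frac1s+\frac\kappa2.
\]
This contradicts Lemma \ref{sos:lem}.
\end{proof}

Let $I$ be the set of vertices $v$ with $\Pr[v\in N(u)]>s/(s+1)$, and let $I_j=I\cap V_j$. Any $s+1$ vertices of $I$ have a common neighbour in $V_0$, so $I$ is $K_{s+1}$-free. Define
\begin{align*}
\eta_j&=c-w(I_j), & b_j&=\Pr[u\text{ is thin at }j],\\
g_j(u)&=\max\{a_j(u)-c,0\}, & \mu_{jk}&=\ne(V_j,V_k)-\ne(I_j,I_k).
\end{align*}
Thus $\mu_{jk}$ is the weight of the missing edges between $V_j$ and $V_k$ that have an end outside $I$.

\begin{claim}\label{select:cl}
If $L$ is large then there is a set $J$ of $q$ indices such that, for all distinct $j,k\in J$,
\begin{itemize}
\item[(i)] $\eta_j>0$ and $b_j\leq\theta$;
\item[(ii)] $\mu_{jk}\leq\theta$;
\item[(iii)] $\E\bigl[g_j(u)\mathbf 1\{u\text{ is thin at }k\}\bigr]\leq\theta b_k$.
\end{itemize}
\end{claim}
\begin{proof}
By (\ref{pf:eq}) applied to $I$, fewer than $\ell$ indices have $\eta_j\leq0$. By (\ref{pf:eq}) applied to $N(u)$, we have $\sum_jg_j(u)\leq\ell$ for every $u$. Also
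\[
0<\E a_j-c\leq\E g_j-\gamma b_j,
\]
so $\sum_jb_j\leq\ell/\gamma$. Hence (i) fails for at most $\ell+\ell/(\gamma\theta)$ indices.

By (\ref{avg:eq}) and (\ref{hyp:eq}),
\[
\sum_{j\neq k}\bigl(\ne(V_j,V_k)-\E\,\ne(N_j(u),N_k(u))\bigr)\leq L.
\]
A pair with an end outside $I$ fails to lie in $N(u)$ with probability at least $1/(s+1)$. Thus $\sum_{j\neq k}\mu_{jk}\leq(s+1)L$, and (ii) fails for at most $(s+1)L/\theta$ pairs.

For fixed $k$, the left sides of (iii) sum over $j$ to at most $\ell b_k$. So (iii) fails for at most $\ell/\theta$ values of $j$.

Discard the indices that fail (i), and join two of the others if they fail (ii), or fail (iii) in either order. This graph has $L-O(1)$ vertices and $O(L)$ edges. By Tur\'an's theorem it has an independent set of size $q$ when $L$ is large.
\end{proof}

The positive numbers $\eta_j$ may be arbitrarily small, and of very different sizes. We therefore measure the errors for each part on its own scale. For $j\in J$ put
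\[
\sigma_j=\eta_j+\gamma b_j>0,\qquad Q_j=\{k\in J:\sigma_k\leq2s\sigma_j\}.
\]
Note that $j\in Q_j$. Let $U_j$ be the set of vertices of $V_0$ that are thick at every $k\in Q_j$. Let $T_j$ be the set of vertices of $V_j\setminus I$ with a neighbour in $U_j$, and put $y_j=w(T_j)$.

\begin{claim}\label{mass:cl}
For every $j\in J$ we have $y_j\geq(1-\kappa)(1+1/s)\sigma_j$.
\end{claim}
\begin{proof}
We have
\[
a_j(u)-c\leq
\begin{cases}
-\eta_j+w(N(u)\cap T_j)&\text{if }u\in U_j,\\
g_j(u)-\gamma\mathbf 1\{u\text{ is thin at }j\}&\text{if }u\notin U_j.
\end{cases}
\]
We take expectations, using four observations.

First, $\Pr[u\in U_j]\geq1-q\theta$ by (i). Second, $T_j$ is disjoint from $I$, so $\E\,w(N(u)\cap T_j)\leq sy_j/(s+1)$. Third, every vertex that is thin at $j$ lies outside $U_j$. Fourth, if $u\notin U_j$ and $g_j(u)>0$, then $u$ is thin at some $k\in Q_j\setminus\{j\}$. Hence, by (iii),
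\[
\E\bigl[g_j(u)\mathbf 1\{u\notin U_j\}\bigr]\leq\theta\sum_{k\in Q_j}b_k\leq\frac{2sq\theta}{\gamma}\,\sigma_j.
\]
Together with (\ref{hyp:eq}) these give
\[
0<-(1-q\theta)\eta_j+\frac{s}{s+1}\,y_j+\frac{2sq\theta}{\gamma}\,\sigma_j-\gamma b_j.
\]
Since $\eta_j\leq\sigma_j$, it follows from (\ref{theta:eq}) that $sy_j/(s+1)\geq(1-\kappa)\sigma_j$.
\end{proof}

Fix $j\in J$. By Claim \ref{miss:cl}, each $v\in T_j$ satisfies $w(V_k\setminus N(v))\geq c/s-\kappa$ for all but fewer than $C$ indices $k\in Q_j\setminus\{j\}$. So, for all but at most $C/\kappa$ indices $k\in Q_j\setminus\{j\}$, the vertices of $T_j$ that fail this inequality have total weight at most $\kappa y_j$. For such $k$,
\begin{equation}\label{charge:eq}
\ne(T_j,V_k)\geq\beta y_j.
\end{equation}
The exceptional pairs form a graph on $J$ of average degree at most $2C/\kappa$. By Tur\'an's theorem and the choice of $q$, there is a set $J'\subseteq J$ of $\ell$ indices such that (\ref{charge:eq}) holds whenever $j,k\in J'$ and $k\in Q_j\setminus\{j\}$.

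We claim that all distinct $j,k\in J'$ satisfy
\begin{equation}\label{pair:eq}
\mu_{jk}\geq\frac cs(\sigma_j+\sigma_k).
\end{equation}
We may assume that $\sigma_k\leq\sigma_j$, so that $k\in Q_j$.

If $j\notin Q_k$ then $\sigma_k<\sigma_j/(2s)$. By (\ref{charge:eq}), Claim \ref{mass:cl} and (\ref{kappa:eq}),
\[
\mu_{jk}\geq\beta y_j\geq\frac cs\left(1+\frac1{2s}\right)\sigma_j\geq\frac cs(\sigma_j+\sigma_k).
\]

If $j\in Q_k$ then (\ref{charge:eq}) holds in both directions. By (ii) and (\ref{theta:eq}) we have $\beta y_k\leq\mu_{jk}\leq\beta\kappa$, so $y_k\leq\kappa$. The pairs counted in both directions have weight at most $y_jy_k$. Hence
\[
\mu_{jk}\geq\beta(y_j+y_k)-y_jy_k\geq(\beta-\kappa)(y_j+y_k),
\]
and (\ref{pair:eq}) again follows from Claim \ref{mass:cl} and (\ref{kappa:eq}).

Finally, by (\ref{hyp:eq}), (\ref{pair:eq}) and (i), all distinct $j,k\in J'$ satisfy
\[
\ne(I_j,I_k)<\frac{c^2-c(\eta_j+\eta_k)}{s}<\frac{(c-\eta_j)(c-\eta_k)}{s}=\frac{w(I_j)w(I_k)}{s}.
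\]
As $I$ is $K_{s+1}$-free, this contradicts (\ref{pf:eq}). This proves Lemma \ref{main:lem}, and with it Theorem \ref{main:thm}.\qed

\subsection{Other results}\label{other:sec}

K\"uhn and Osthus \cite{KO} showed that the minimum degree threshold for an $H$-factor is governed by either the chromatic number or the critical chromatic number of $H$. In our setting the answer is governed by a covering problem.

A \emph{marked graph} is a finite graph $W$ with a distinguished set $I\subseteq V(W)$. It \emph{covers} $H$ if, for some vertex $x$ of $H$, there is a homomorphism $H-x\to W$ that maps all neighbours of $x$ into $I$. For a probability weighting $w$ of $V(W)$, let
\[
\lambda(W,w)=2\sum_{yz\in E(W)}w(y)w(z).
\]
Define
\[
\tau(H)=\sup\,\min\{w(I),\lambda(W,w)\},
\]
where the supremum is over all marked graphs $(W,I)$ that do not cover $H$ and all probability weightings $w$.

\begin{theorem}\label{H:thm}
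For every graph $H$ with at least one edge,
\[
\lim_{m\to\infty}\rho(mH)=\tau(H).
\]
\end{theorem}
\begin{proof}
Suppose that $(W,I)$ does not cover $H$, and let $w$ be a rational probability weighting. Let one part be a single vertex $u$. In each other part give a proportion $w(y)$ of the vertices the type $y$, for each $y\in V(W)$. Join $u$ to the vertices whose type is in $I$. Join two other vertices in different parts when their types are adjacent. Every density is $w(I)$ or $\lambda(W,w)$, and no copy of $H$ contains $u$. Hence $\rho(mH)\geq\tau(H)$ for all $m$.

For the upper bound, fix $d>\tau(H)$ and put $h=|V(H)|$ and $\epsilon=(d-\tau(H))/3$. By Lemma \ref{match:lem} it is enough to prove the following for some $L$: if $G$ has parts $V_0,\ldots,V_L$ and $d(G)\geq d$, then a transversal copy of $H$ meets $V_0$.

Choose $u\in V_0$ with $\sum_ja_j(u)\geq dL$, and mark its neighbours. Call a vertex set $X$ \emph{$\alpha$-rich} if it has at least $\alpha|X|$ marked vertices and spans at least $\alpha|X|^2/2$ edges. Choose one vertex from each of $V_1,\ldots,V_L$, uniformly and independently. The numbers of marked vertices and of edges obtained have variances $O(L)$ and $O(L^3)$. So, when $L$ is large, Chebyshev's inequality shows that some outcome $R$ is $(d-\epsilon)$-rich. In the same way, if $p$ is a large constant depending on $\epsilon$ and $h$, then at least half of the $p$-subsets of $R$ are $(d-2\epsilon)$-rich.

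Since $d-2\epsilon>\tau(H)$, each such subset induces a marked graph that covers $H$. It therefore contains one on at most $h-1$ vertices. There are only finitely many of these, so by double counting some marked graph $W_0$ that covers $H$ has $\Omega(L^{|V(W_0)|})$ copies in $R$. Erd\H os's theorem \cite{E} says that an $r$-uniform hypergraph on $L$ vertices with $\Omega(L^r)$ edges contains a complete $r$-partite subhypergraph with classes of any fixed size, once $L$ is large. Apply it to the labelled copies of $W_0$ that respect a suitable partition of $R$ into $|V(W_0)|$ sets. We find in $R$ a blow-up of $W_0$, with classes of size $h$ and with the marks preserved. This contains a copy of $H-x$, for some $x$, in which all neighbours of $x$ are marked. Adding $u$ gives the required copy of $H$.
\end{proof}

Cliques do not have the largest threshold among graphs of given chromatic number. For $t\geq2$ let $z_t$ be the positive root of $z^2+z=1/(t-1)$, so that
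\[
1-z_t=\frac12\left(3-\sqrt{\frac{t+3}{t-1}}\right)<1-\frac1t.
\]

\begin{corollary}\label{H:cor}
If $\chi(H)=t\geq2$ then
\[
1-\frac1{t-1}\leq\tau(H)\leq1-z_t.
\]
The upper bound is attained by every complete $t$-partite graph whose classes all have at least two vertices. If $H$ is connected and bipartite, then $\tau(H)=0$ when $H$ is a star, and $\tau(H)=(3-\sqrt5)/2$ otherwise.
\end{corollary}
\begin{proof}
For the lower bound take $W=K_{t-1}$ with uniform weights and $t-2$ marked vertices. If this covered $H$ then $H$ would be $(t-1)$-colourable.

For the upper bound suppose that $(W,I)$ does not cover $H$, and put $z=1-w(I)$. No $K_t$ in $W$ has $t-1$ or more vertices in $I$. So deleting all edges with both ends outside $I$ leaves a $K_t$-free graph, and (\ref{ms:eq}) gives
\[
\lambda(W,w)\leq1-\frac1{t-1}+z^2.
\]
If $z\leq z_t$ then this is at most $1-z_t$. Otherwise $w(I)<1-z_t$.

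For sharpness let $I=\{p_0,\ldots,p_{t-2}\}$ be a clique, in which $p_0$ has weight $z_t^2$ and the other vertices have weight $1/(t-1)$. Add a clique of $r$ unmarked vertices, each of weight $z_t/r$, joined to $p_1,\ldots,p_{t-2}$. Then $w(I)=1-z_t$, and $\lambda(W,w)\to1-z_t$ as $r\to\infty$. Let $H$ be complete $t$-partite with all classes of size at least two, and let $x\in V(H)$. A homomorphism as in the definition of covering would map the neighbours of $x$ onto $I$. It would then map another vertex in the class of $x$ to a common neighbour of all of $I$, and there is none.

When $t=2$, the only marked vertex in this example is isolated. So the example covers no connected graph other than a star, and $1-z_2=(3-\sqrt5)/2$. A star is covered by every marked graph with $I\neq\emptyset$.
\end{proof}

For example, the limiting critical density is $(\sqrt5-1)/2=0.618\ldots$ for triangle factors, but $(3-\sqrt3)/2=0.633\ldots$ for octahedron factors.

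\section{Open problems}

Our proof of Theorem \ref{main:thm} uses Ramsey's theorem for hypergraphs, and the resulting value of $m_0$ is enormous. We know that $m=1$ does not suffice when $t=4$. What is the least $m$ for which $\rho(mK_t)=c_t$? Does it grow polynomially in $t$?

Theorem \ref{H:thm} reduces the asymptotic problem for $H$-factors to the calculation of $\tau(H)$. We have done this calculation only for the graphs in Theorem \ref{main:thm} and Corollary \ref{H:cor}. It would be interesting to list the values that $\tau(H)$ takes when $\chi(H)=3$.

Finally, one can ask for an analogue of the P\'osa--Seymour conjecture. In the construction of Corollary \ref{H:cor} with $t=3$, no edge in the neighbourhood of the special vertex lies in a second triangle. So, for $n\geq6$, the square of the $n$-cycle has critical density at least $(3-\sqrt3)/2$. Our absorption argument does not apply to connected graphs, and we do not know the limiting value.

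\end{document}
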